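\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
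\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\Coinv}{\mathrm{Coinv}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\CoFr}{\mathrm{CoFr}}
\newcommand{\BAR}{\mathrm{Bar}}
\DeclareMathOperator{\colim}{colim}

\title{Magnitude homology is a derived colimit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asao and Ivanov described the magnitude (co)homology of an enriched category by derived functors on its category of modules, assuming flatness or projectivity of the hom-objects and several conditions on the base categories. We give a description by derived functors that needs none of these assumptions. The magnitude (co)homology of any augmented enriched category is the (co)homology of an ordinary category, its category of balls. It is also given by Tor and Ext over a ringoid that generalizes the distance algebra, and the magnitude cohomology algebra is always a Yoneda algebra. The change of abelian category is unavoidable: we construct a category enriched over abelian groups whose modules have finite global dimension, while its magnitude homology and cohomology are nonzero in infinitely many degrees. We also give a necessary and sufficient condition for the Asao--Ivanov isomorphisms to hold with all coefficients, and find the range of degrees in which they always hold.
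\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Magnitude is a numerical invariant of finite enriched categories due to Leinster \cite{Lei}. It was categorified by Hepworth and Willerton \cite{HW} for graphs and by Leinster and Shulman \cite{LS} in general. The resulting magnitude homology $\MH^\Sigma_*(\cC)$ depends on a category $\cC$ enriched over a monoidal category $\cV$ and on a strong monoidal functor $\Sigma:\cV\to\cA$ with values in a closed symmetric monoidal abelian category. The unit of $\cV$ is required to be terminal or, more generally, $\cC$ is required to be augmented. Hepworth \cite{Hep} defined the magnitude cohomology $\MH_\Sigma^*(\cC)$ and made it a graded algebra in $\cA$.

These objects are defined by explicit complexes. Asao and Ivanov \cite[Th.~4.1, 4.2]{AI} expressed them through the functors of coinvariants and invariants on the category of modules $\Mod(\Sigma\cC)$:
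\begin{equation}\label{eq:AI}
\MH^\Sigma_n(\cC)\cong (L_n\Coinv)(\Triv(\one)),\qquad
\MH_\Sigma^n(\cC)\cong (R^n\Inv)(\Triv(\one)).
\end{equation}
They assume that $\cV$ and $\cA$ are B\'enabou cosmoi and that $\cA$ satisfies (AB4) and (AB4$^*$). For homology they need enough projectives in $\cA$ and exactness of the functors $-\otimes\Sigma\cC(c,c')$. For cohomology they need enough injectives and exactness of the inner hom functors $[\Sigma\cC(c,c'),-]$. For a finite quasimetric space they deduce a description by Tor and Ext over the distance algebra, and they identify Hepworth's algebra with a Yoneda algebra \cite[Th.~5.3, 5.6]{AI}. The metric case has since been applied to diagonal digraphs \cite{IM} and geodetic spaces \cite{AW}, but we know of no later weakening of the hypotheses of \eqref{eq:AI}. The purpose of this paper is to remove these hypotheses, and to determine what happens to \eqref{eq:AI} itself without them.

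To an augmented $\cV$-category $\cC$ we attach an ordinary small category $\cB\cC$, whose objects we call balls. A ball is a pair $(c,v)$ with centre $c\in\cC$ and radius $v\in\cV$. The radius gives a functor $\pi:\cB\cC\to\cV$, and we prove (Theorem \ref{th:colimit}) that
\[
\MH^\Sigma_n(\cC)\cong H_n(\cB\cC,\Sigma\pi),\qquad
\MH_\Sigma^n(\cC)\cong H^n(\cB\cC,[\Sigma\pi,\one]),
\]
and similarly with coefficients in any $\Sigma\cC$-module. Here $\cV$ is an arbitrary monoidal category, nothing is assumed about the hom-objects, and $\cA$ only needs the coproducts and products that occur in the complexes. The right-hand sides are always derived functors of the weight. They are the derived functors of $\colim$ and $\lim$ when coproducts and products in $\cA$ are exact.

The same construction applied to $\Sigma\cC$ gives a preadditive category $\sigma\cC$, the distance ringoid. Its modules form an abelian category with enough projectives and injectives, there is an adjunction $\Coinv\dashv\Triv$ between this category and $\cA$, and the first formula of \eqref{eq:AI} holds there for every $\cC$ (Theorem \ref{th:ringoid}). Moreover, for $S=\Triv(\one)$ there is an isomorphism of graded algebras in $\cA$
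\[
\MH^*_\Sigma(\cC)\cong\cY^*_{\sigma\cC}(S),
\]
where the right-hand side is a Yoneda algebra (Theorem \ref{th:yoneda}). For a metric space the modules over the distance ringoid are the distance modules of \cite{AI}.

One would like to have these statements over $\Mod(\Sigma\cC)$ itself. This is impossible, even if one is free to choose the functor to be derived. For $\cV=\cA=\Ab$ we construct $\cC$ such that
\[
\mathrm{gl.dim}\,\Mod(\Sigma\cC)\le 5,\qquad \MH^\Sigma_{2j}(\cC)\neq 0,\qquad \MH_\Sigma^{2j}(\cC)\neq0\qquad\text{for all } j\geq 1
\]
(Theorem \ref{th:nogo}). We then settle when $\Mod(\Sigma\cC)$ is adequate. Let $\Fr$ be the functor of free module. The first isomorphism of \eqref{eq:AI} holds for all coefficients if and only if the modules $(L_1\Fr)(a)$ have zero homology in all degrees; the flatness assumption of \cite{AI} says that these modules are zero. There is a dual criterion for cohomology (Theorem \ref{th:criterion}). For nilpotent categories the assumptions of \cite{AI} on hom-objects turn out to be necessary. Without any assumption on hom-objects, the two isomorphisms \eqref{eq:AI} hold for $n\le2$ (if $\one$ is projective) and for $n\le1$ respectively, and both bounds are sharp.

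Several ingredients are known. For a metric space $\cB\cC$ is the poset of formal balls \cite{EH}, which was extended to quantale-enriched categories in \cite{KW}. Up to the direction of time it is also the causal poset that Tajima and Yoshinaga \cite{TY}, following Asao and Izumihara \cite{AIz}, used to model magnitude homology of metric spaces. Our resolution is a version with a base point of the enriched nerve of \cite{LS,Ott}. The idea that bar homology becomes an absolute derived functor in a functor category goes back to work on cotriple homology \cite{BB,Ulm}. The chain map in the proof of Proposition \ref{prop:product} is adapted from the proof of \cite[Th.~5.6]{AI}, and our first counterexample exploits the difference between Tor and Hochschild's relative Tor \cite{Hoc}.

\section{Background on enriched categories and functor homology}

\subsection{Enriched categories and modules}
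Throughout, $\cV$ is a locally small monoidal category, $\cA$ is a closed symmetric monoidal abelian category with small coproducts, and $\Sigma:\cV\to\cA$ is a strong monoidal functor. In statements about cohomology $\cA$ also has small products. Unit objects are denoted by $\one$, hom-sets by $\cV_0(u,v)$ and $\cA_0(a,b)$, and the inner hom of $\cA$ by $[a,b]$. We suppress coherence isomorphisms, including those of $\Sigma$. See \cite{Kel} for the general theory.

All enriched categories are small. The composition and the identities of a $\cV$-category $\cC$ are written as
\[
\mu:\cC(c,c')\otimes\cC(c',c'')\to\cC(c,c''),\qquad \eta:\one\to\cC(c,c).
\]
For a tuple of objects $\bc=(c_0,\dots,c_n)$ we put
\[
\cC(\bc)=\cC(c_0,c_1)\otimes\dots\otimes\cC(c_{n-1},c_n),
\]
which is $\one$ for $n=0$. The tuple obtained by deleting $c_i$ is denoted by $d_i\bc$.

A \emph{left $\cC$-module} $N$ is a family of objects $Nc$ of $\cV$ with an associative and unital action $\lambda:\cC(c,c')\otimes Nc'\to Nc$. A \emph{right module} $M$ has an action $Mc\otimes\cC(c,c')\to Mc'$. For an $\cA$-category $\cD$, right modules are the same as $\cA$-functors $\cD\to\cA$, and their category is denoted by $\Mod(\cD)$. Left $\cD$-modules are right $\cD^{op}$-modules.

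An \emph{augmentation} of $\cC$ is a family $\varepsilon:\cC(c,c')\to\one$ with $\varepsilon\mu=\varepsilon\otimes\varepsilon$ and $\varepsilon\eta=1$. It makes the constant family $\one$ a left and a right module, called trivial. The slice category $\cV/\one$ is monoidal and its unit is terminal. An augmented $\cV$-category is the same thing as a $\cV/\one$-category.

\subsection{Magnitude (co)homology}
Let $\cC$ be an augmented $\cV$-category. Applying $\Sigma$ to the hom-objects gives an augmented $\cA$-category $\cD=\Sigma\cC$. For a right $\cD$-module $M$ and a left $\cD$-module $N$ we have (unnormalised) complexes with components
\begin{gather*}
\MC_n(\cC,M)=\coprod_{\bc}Mc_0\otimes\cD(\bc),\qquad
\MC_n(\cC,N)=\coprod_{\bc}\cD(\bc)\otimes Nc_n,\\
\MC^n(\cC,M)=\prod_{\bc}[\cD(\bc),Mc_n],\qquad
\MC^n(\cC,N)=\prod_{\bc}[\cD(\bc),Nc_0],
\end{gather*}
where $\bc$ runs over all tuples $(c_0,\dots,c_n)$. The differentials are alternating sums of (co)faces. The inner ones are given by composition. Of the two outer ones, that next to the module is given by the action and the other by the augmentation. The (co)homology objects are denoted by $\MH^\Sigma_n(\cC,-)$ and $\MH_\Sigma^n(\cC,-)$. We omit the module when it is trivial; this gives the magnitude (co)homology of \cite{LS,Hep,AI}. Reversing the tensor products interchanges left and right, so we state each result for one side only.

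Hepworth's product $\MC^n(\cC)\otimes\MC^m(\cC)\to\MC^{n+m}(\cC)$ has components
\begin{equation}\label{eq:cup}
[\cD(c_0,\dots,c_n),\one]\otimes[\cD(c_n,\dots,c_{n+m}),\one]\longrightarrow[\cD(c_0,\dots,c_{n+m}),\one]
\end{equation}
given by the tensor product of morphisms. It makes $\MH^*_\Sigma(\cC)$ a graded algebra in $\cA$. (A convention that inserts the sign $(-1)^{nm}$ gives an isomorphic algebra.)

\subsection{Homology of small categories}\label{sub:functor}
For a small category $\cB$ let $\widehat\cB$ be the category of functors $\cB^{op}\to\Ab$, and put $y(b)=\ZZ\cB(-,b)$. When we treat $\cB$ as a \emph{ringoid}, that is, a small preadditive category \cite{Mit}, we use additive functors only and put $y(b)=\cB(-,b)$. In both cases $\widehat\cB$ is a Grothendieck category with projective generators $y(b)$.

A functor $F:\cB\to\cA$ defines a colimit preserving functor
\[
-\otimes_\cB F:\widehat\cB\to\cA,\qquad W\mapsto\int^bW(b)\otimes F(b),
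\]
which is left adjoint to $a\mapsto\cA_0(F-,a)$ and satisfies $y(b)\otimes_\cB F\cong F(b)$ naturally in $b$. Dually, $G:\cB^{op}\to\cA$ defines the weighted limit $\{-,G\}$, which takes colimits to limits and satisfies $\{y(b),G\}\cong G(b)$. Their derived functors are denoted by $\Tor^\cB_n(-,F)$ and $\Ext^n_\cB(-,G)$. They are computed by projective resolutions in $\widehat\cB$, so they exist whether or not $\cA$ has projectives or injectives.

For an ordinary category $\cB$ and the constant presheaf $\ZZ$ we put
\[
H_n(\cB,F)=\Tor_n^\cB(\ZZ,F),\qquad H^n(\cB,G)=\Ext^n_\cB(\ZZ,G).
\]
The standard resolution $Q_n=\bigoplus_{b_0\to\dots\to b_n}y(b_0)$ of $\ZZ$ shows that these are the usual homology and cohomology of $\cB$ with coefficients. We recall the following fact \cite[App.~II, Prop.~3.3]{GZ}.

\begin{lemma}\label{lem:GZ}
If $\cA$ satisfies {\rm (AB4)}, then $H_*(\cB,-)$ is the universal homological $\delta$-functor with $H_0=\colim$. Dually, if $\cA$ satisfies {\rm (AB4$^*$)}, then $H^*(\cB,-)$ is the universal cohomological $\delta$-functor with $H^0=\lim$.
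\end{lemma}
\begin{proof}
By (AB4) the complex $Q_\bullet\otimes_\cB F$ is exact in $F$, so we have a $\delta$-functor. Any $F$ is a quotient of a coproduct of functors $\cB(b,-)\cdot a$. For such a functor the complex is $Q_\bullet(b)\otimes a$, which is homotopy equivalent to $a$. Hence $H_n$ is coeffaceable for $n>0$, and this implies universality \cite[2.2.1]{Gro}.
\end{proof}

Under these axioms we write $L_n\colim$ and $R^n\lim$ for the two $\delta$-functors. They agree with the derived functors defined by projective or injective resolutions whenever there are enough such resolutions.

\section{The category of balls}

\subsection{Balls}
Let $\cC$ be a $\cV$-category. Choose a small full monoidal subcategory $\cU\subseteq\cV$ containing all hom-objects of $\cC$, for example the one that they generate. The \emph{category of balls} $\cB_\cU\cC$ has as objects the pairs $(c,v)$ with $c\in\cC$ and $v\in\cU$, and
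\[
\cB_\cU\cC\big((c,v),(c',v')\big)=\cV_0\big(v,\cC(c,c')\otimes v'\big).
\]
The composite of $f:(c,v)\to(c',v')$ and $g:(c',v')\to(c'',v'')$ is $(\mu\otimes1)(1\otimes g)f$, and the identity of $(c,v)$ is $\eta\otimes1_v$. The axioms of a category follow from those of $\cC$. If $\cC$ is augmented, there is a functor
\[
\pi:\cB_\cU\cC\to\cV,\qquad \pi(c,v)=v,\qquad\pi(f)=(\varepsilon\otimes1)f.
\]
A left $\cC$-module $N$ defines a presheaf of sets $h_N$ on $\cB_\cU\cC$ by
\[
h_N(c,v)=\cV_0(v,Nc),\qquad f^*(t)=\lambda(1\otimes t)f.
\]
In particular, the presheaf represented by a ball $(c',v')$ is $h_N$ for the module $N=\cC(-,c')\otimes v'$.

\begin{lemma}\label{lem:ff}
The functor $N\mapsto h_N$ is fully faithful on modules with values in $\cU$.
\end{lemma}
\begin{proof}
Let $\varphi:h_N\to h_{N'}$. For $g:v\to v'$ in $\cU$ the morphism $\eta\otimes g:(c,v)\to(c,v')$ acts on both presheaves by composition with $g$. By the Yoneda lemma for $\cU$, the morphism $\varphi$ is given by composition with unique morphisms $\varphi_c:Nc\to N'c$. The identity of $\cC(c,c')\otimes Nc'$ is a morphism of balls $(c,\cC(c,c')\otimes Nc')\to(c',Nc')$. Naturality with respect to it, evaluated at $1_{Nc'}$, gives $\varphi_c\lambda=\lambda(1\otimes\varphi_{c'})$.
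\end{proof}

\subsection{Bar resolution}
Let $N$ be a left $\cC$-module with values in $\cU$. For $\bc=(c_0,\dots,c_n)$ put
\[
w(\bc)=\cC(\bc)\otimes Nc_n,\qquad b(\bc)=(c_0,w(\bc)).
\]
For $1\le i\le n$ let $\delta_i:w(\bc)\to w(d_i\bc)$ be the composition at $c_i$ if $i<n$, and the action if $i=n$.

Consider the left module $w(-,\bc)=\cC(-,c_0)\otimes w(\bc)$, whose presheaf is represented by $b(\bc)$. For $n=-1$ we let $\bc$ be the empty tuple and $w(-,\bc)=N$. For $0\le i\le n$ the morphisms $\delta_{i+1}$ form a morphism of left modules $w(-,\bc)\to w(-,d_i\bc)$. Thus we obtain presheaves
\[
P_n(N)(c,v)=\bigoplus_{\bc}\ZZ\,\cV_0\big(v,w(c,\bc)\big),\qquad n\ge-1,
\]
and morphisms $d_i:P_n(N)\to P_{n-1}(N)$. By associativity $d_id_j=d_{j-1}d_i$ for $i<j$, so $\partial=\sum_{i=0}^n(-1)^id_i$ is a differential.

If $\cV$ is preadditive and its tensor product is biadditive, then $\cB_\cU\cC$ is a ringoid and the presheaves $h_N$ are additive. In this case the same definition with the groups $\cV_0(v,w(c,\bc))$ in place of their linearisations gives a complex $P^{add}_\bullet(N)$ of additive presheaves.

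\begin{proposition}\label{prop:bar}
The complex $(P_n(N))_{n\geq0}$ is a projective resolution of $\ZZ h_N$. In the preadditive case $(P^{add}_n(N))_{n\geq0}$ is a projective resolution of $h_N$. In both cases the $n$-th term is $\bigoplus_\bc y(b(\bc))$, and for $n\geq1$ the face $d_i$ is represented by the morphisms of balls $b(\bc)\to b(d_i\bc)$ given by
\begin{equation}\label{eq:faces}
1:w(\bc)\to\cC(c_0,c_1)\otimes w(d_0\bc)\quad (i=0),\qquad
\eta\otimes\delta_i\quad(i>0).
\end{equation}
\end{proposition}
\begin{proof}
The terms are sums of representable presheaves by construction, hence projective. Applying $d_i$ to the identity $\eta\otimes1:w(\bc)\to w(c_0,\bc)$ of the ball $b(\bc)$ gives \eqref{eq:faces}.

Exactness can be checked at each ball $(c,v)$. Composition with
\[
\eta\otimes1:w(c,\bc)\longrightarrow\cC(c,c)\otimes w(c,\bc)=w(c,c,\bc)
\]
sends the summand indexed by $\bc$ to the summand indexed by $(c,\bc)$. This defines $s:P_n(N)(c,v)\to P_{n+1}(N)(c,v)$ for all $n\geq-1$. The unit axioms give $d_0s=1$. Deleting $c_i$ from $(c,c,\bc)$ does not involve the first factor $\cC(c,c)$, so $d_{i+1}s=sd_i$. Hence $\partial s+s\partial=1$. The same formula contracts $P^{add}_\bullet(N)(c,v)$.
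\end{proof}

\section{Magnitude homology as a derived functor}

In this section $\cC$ is an arbitrary augmented $\cV$-category and $\cD=\Sigma\cC$.

\subsection{Derived colimits over the category of balls}
Regard $\cC$ as a $\cV/\one$-category, and let $\cB\cC=\cB_\cU\cC$ for any choice of $\cU\subseteq\cV/\one$. Composing $\Sigma$ with the forgetful functor $\cV/\one\to\cV$ does not change $\cD$ or the magnitude complexes. So in this subsection we may assume that the unit of $\cV$ is terminal.

A right $\cD$-module $M$ and a left $\cD$-module $N$ define functors
\begin{align*}
\widetilde M&:\cB\cC\to\cA, & \widetilde M(c,v)&=Mc\otimes\Sigma v,\\
\check N&:(\cB\cC)^{op}\to\cA, & \check N(c,v)&=[\Sigma v,Nc].
\end{align*}
They take a morphism $f:(c,v)\to(c',v')$ to the composites
\begin{gather*}
Mc\otimes\Sigma v\xrightarrow{1\otimes\Sigma f}Mc\otimes\cD(c,c')\otimes\Sigma v'\longrightarrow Mc'\otimes\Sigma v',\\
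[\Sigma v',Nc']\longrightarrow[\cD(c,c')\otimes\Sigma v',\cD(c,c')\otimes Nc']\xrightarrow{[\Sigma f,\lambda]}[\Sigma v,Nc].
\end{gather*}
These are functorial because the actions are associative and unital. For the trivial modules we get $\Sigma\pi$ and $[\Sigma\pi,\one]$.

\begin{theorem}\label{th:colimit}
For any monoidal category $\cV$, any augmented $\cV$-category $\cC$ and any modules $M,N$ as above there are natural isomorphisms
\[
\MH^\Sigma_n(\cC,M)\cong H_n(\cB\cC,\widetilde M),\qquad
\MH_\Sigma^n(\cC,N)\cong H^n(\cB\cC,\check N).
\]
If $\cA$ satisfies {\rm (AB4)}, respectively {\rm (AB4$^*$)}, then
\[
\MH^\Sigma_n(\cC,M)\cong(L_n\colim)(\widetilde M),\quad\text{respectively}\quad
\MH_\Sigma^n(\cC,N)\cong(R^n\lim)(\check N).
\]
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:bar} to the trivial left $\cC$-module $\one$. Since $\one$ is terminal, $h_\one$ is the one-point presheaf, and so $P_\bullet=P_\bullet(\one)$ is a projective resolution of the constant presheaf $\ZZ$. Here $b(\bc)=(c_0,\cC(\bc))$. Therefore
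\[
P_n\otimes_{\cB\cC}\widetilde M\cong\coprod_\bc Mc_0\otimes\cD(\bc),\qquad
\{P_n,\check N\}\cong\prod_\bc[\cD(\bc),Nc_0].
\]
By \eqref{eq:faces}, the face $d_0$ induces the action on the module, $d_i$ for $0<i<n$ induces the composition at $c_i$, and $d_n$ induces the augmentation of the last factor. So these complexes are $\MC_\bullet(\cC,M)$ and $\MC^\bullet(\cC,N)$. The last statement follows from Lemma \ref{lem:GZ}.
\end{proof}

\begin{remark}\label{rem:any}
Projective resolutions are unique up to homotopy, so the isomorphisms come from natural chain homotopy equivalences with the standard complexes of $\cB\cC$. The proof also shows that for any functor $\Phi:\cV\to\cA$, monoidal or not, $H_*(\cB\cC,\Phi\pi)$ is the homology of the complex $\coprod_\bc\Phi(\cC(\bc))$.
\end{remark}

\subsection{The distance ringoid}
Now choose a small full monoidal subcategory $\cU\subseteq\cA$ containing the hom-objects of $\cD$. The \emph{distance ringoid} of $\cC$ is the preadditive category
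\[
\sigma\cC=\cB_\cU\cD.
\]
Additive presheaves on it will be called $\sigma\cC$-modules. By Lemma \ref{lem:ff}, left $\cD$-modules with values in $\cU$ form a full subcategory of $\widehat{\sigma\cC}$. Any given set of left $\cD$-modules can be included by enlarging $\cU$. The additive functor $\pi:\sigma\cC\to\cA$ defines an adjunction
\[
\Coinv=-\otimes_{\sigma\cC}\pi:\widehat{\sigma\cC}\rightleftarrows\cA:\Triv,\qquad
\Triv(a)(c,v)=\cA_0(v,a).
\]
We put $S=\Triv(\one)$. This is the presheaf $h_\one$ of the trivial module.

For $a\in\cU$ the formulas $(c,v)\mapsto(c,v\otimes a)$ and $f\mapsto f\otimes1_a$ define an additive endofunctor of $\sigma\cC$. Hence we have an exact \emph{shift} functor on $\sigma\cC$-modules,
\[
W\mapsto W^a,\qquad W^a(c,v)=W(c,v\otimes a).
\]
It is contravariant in $a$, and $(W^b)^a=W^{a\otimes b}$. As before, a left $\cD$-module $N$ defines a functor $\check N(c,v)=[v,Nc]$, which is now additive.

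\begin{theorem}\label{th:ringoid}
For any augmented $\cV$-category $\cC$ we have
\[
\MH^\Sigma_n(\cC)\cong(L_n\Coinv)(\Triv(\one))=\Tor^{\sigma\cC}_n(S,\pi).
\]
More generally, let $N$ be a left $\Sigma\cC$-module with values in $\cU$. Then
\[
\MH^\Sigma_n(\cC,N)\cong(L_n\Coinv)(h_N),\qquad
\MH_\Sigma^n(\cC,N)\cong\Ext^n_{\sigma\cC}(S,\check N),
\]
and there is an isomorphism of abelian groups, natural in $a\in\cU$,
\begin{equation}\label{eq:ext}
\Ext^n_{\sigma\cC}(S,h_N^a)\cong H^n\big(\cA_0(a,\MC^\bullet(\cC,N))\big).
\end{equation}
\end{theorem}
\begin{proof}
We have $\Coinv(P^{add}_n(N))\cong\coprod_\bc\cD(\bc)\otimes Nc_n$. The functor $\pi$ takes the morphisms \eqref{eq:faces} to $\varepsilon\otimes1$ and $\delta_i$. Thus $\Coinv(P^{add}_\bullet(N))\cong\MC_\bullet(\cC,N)$, and the statements on homology follow from Proposition \ref{prop:bar}.

As in the proof of Theorem \ref{th:colimit}, $\{P^{add}_\bullet(\one),\check N\}\cong\MC^\bullet(\cC,N)$, which gives the statement on cohomology. Finally,
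\[
h_N^a(c,v)=\cA_0(v\otimes a,Nc)\cong\cA_0(a,\check N(c,v))
\]
naturally in $(c,v)$ and $a$. Hence $\Hom(P^{add}_\bullet(\one),h_N^a)\cong\cA_0(a,\MC^\bullet(\cC,N))$.
\end{proof}

\subsection{Magnitude cohomology as a Yoneda algebra}
For $a,b\in\cU$ consider the pairing
\begin{equation}\label{eq:pairing}
\begin{gathered}
\Ext^n_{\sigma\cC}(S,S^b)\times\Ext^m_{\sigma\cC}(S,S^a)\longrightarrow\Ext^{n+m}_{\sigma\cC}(S,S^{a\otimes b}),\\
(\beta,\alpha)\mapsto\beta^a\circ\alpha,
\end{gathered}
\end{equation}
where $\circ$ is the Yoneda product. Our sign convention is that of \cite{AI}: a cocycle representing $\alpha$ is lifted to a map of resolutions that commutes with the differentials, and this map is composed with a cocycle representing $\beta^a$.

\begin{proposition}\label{prop:product}
Under the isomorphism \eqref{eq:ext}, the pairing \eqref{eq:pairing} takes the classes of cocycles $\psi:b\to\MC^n(\cC)$ and $\varphi:a\to\MC^m(\cC)$ to the class of
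\[
a\otimes b\cong b\otimes a\xrightarrow{\psi\otimes\varphi}\MC^n(\cC)\otimes\MC^m(\cC)\longrightarrow\MC^{n+m}(\cC).
\]
\end{proposition}
\begin{proof}
Write $P_\bullet=P_\bullet^{add}(\one)$. The cocycle $\varphi$ is a family $\varphi_\bc:\cD(\bc)\otimes a\to\one$. The corresponding morphism $\hat\varphi:P_m\to S^a$ takes $f:v\to\cD(c,\bc)$ to $(\varepsilon\otimes\varphi_\bc)(f\otimes1_a)$. For $k\geq0$ define $\Phi_k:P_{k+m}\to P_k^a$ by sending $f:v\to\cD(c,c_0,\dots,c_{k+m})$ to
\[
v\otimes a\xrightarrow{f\otimes1}\cD(c,c_0,\dots,c_k)\otimes\cD(c_k,\dots,c_{k+m})\otimes a\xrightarrow{1\otimes\varphi}\cD(c,c_0,\dots,c_k).
\]
This is natural in $(c,v)$, because the second arrow is a morphism of left modules in the variable $c$. The composite of $\Phi_0$ with $P_0^a\to S^a$ is $\hat\varphi$.

Let $k\geq1$. For $i<k$ the face $d_i$ only involves the factors in $\cD(c,c_0,\dots,c_k)$, so $\Phi_{k-1}d_i=d_i\Phi_k$. For $0\le j\le m+1$ let
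\[
\varphi_j:\cD(c_{k-1},\dots,c_{k+m})\otimes a\to\one
\]
be the composite of the $j$-th face of the magnitude complex with $\varphi$. For $j\geq1$ the morphism $\Phi_{k-1}d_{k-1+j}$ takes $f$ to $(1\otimes\varphi_j)(f\otimes1)$, while $d_k\Phi_k$ takes $f$ to $(1\otimes\varphi_0)(f\otimes1)$. The cocycle condition $\sum_j(-1)^j\varphi_j=0$ therefore gives
\[
\sum_{i=k}^{k+m}(-1)^i\Phi_{k-1}d_i=(-1)^kd_k\Phi_k.
\]
Hence $\Phi_{k-1}\partial=\partial\Phi_k$.

The complex $P_\bullet^a$ is a resolution of $S^a$, though not necessarily a projective one. Take a projective resolution $Q_\bullet$ of $S^a$, a comparison map $q:Q_\bullet\to P_\bullet^a$ and a lift $\Phi':P_{\bullet+m}\to Q_\bullet$ of $\hat\varphi$. The class $[\hat\psi]^a$ is represented by $\hat\psi^aq_n$, so the Yoneda product is represented by $\hat\psi^aq_n\Phi'_n$. Both $q\Phi'$ and $\Phi$ lift $\hat\varphi$ from a complex of projectives to a resolution, so they are homotopic. Since $\hat\psi^a\partial=0$, the Yoneda product is also represented by $\hat\psi^a\Phi_n$. This morphism corresponds to the family
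\[
\cD(c_0,\dots,c_n)\otimes\cD(c_n,\dots,c_{n+m})\otimes a\otimes b\xrightarrow{1\otimes\varphi\otimes1}\cD(c_0,\dots,c_n)\otimes b\xrightarrow{\psi}\one.
\]
By naturality of the symmetry, this is the product \eqref{eq:cup} of $\psi$ and $\varphi$.
\end{proof}

We define the \emph{Yoneda algebra} of $S$ as the graded object of $\cA$ with components
\[
\cY^n_{\sigma\cC}(S)=\int^{a\in\cU}\Ext^n_{\sigma\cC}(S,S^a)\otimes a.
\]
The tensor product of $\cA$ preserves colimits in each variable. So the pairing \eqref{eq:pairing}, which is natural in $a$ and $b$, and the symmetry $b\otimes a\cong a\otimes b$ induce a product $\cY^n\otimes\cY^m\to\cY^{n+m}$. The unit is given by $1_S\in\Ext^0(S,S^\one)$.

The magnitude complexes do not depend on $\cU$. We may therefore choose $\cU$ so that it also contains the objects $\MC^n(\cC)$ and their subobjects of cocycles $Z^n$ for all $n$.

\begin{theorem}\label{th:yoneda}
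For any augmented $\cV$-category $\cC$ and any such $\cU$ there is an isomorphism of graded algebras in $\cA$
\[
\MH^*_\Sigma(\cC)\cong\cY^*_{\sigma\cC}(S).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:ext} there is an exact sequence, natural in $a\in\cU$,
\[
\cA_0(a,\MC^{n-1}(\cC))\longrightarrow\cA_0(a,Z^n)\longrightarrow\Ext^n_{\sigma\cC}(S,S^a)\longrightarrow0,
\]
where the first term is zero for $n=0$. The first two terms are representable presheaves on $\cU$. The coend is right exact and takes $\cA_0(-,u)$ to $u$. Thus $\cY^n_{\sigma\cC}(S)$ is the cokernel of $\MC^{n-1}(\cC)\to Z^n$, which is $\MH^n_\Sigma(\cC)$.

Under this identification, the morphism $a\to\cY^n_{\sigma\cC}(S)$ attached to the class of a cocycle $a\to Z^n$ is the composite $a\to Z^n\to\MH^n_\Sigma(\cC)$. Apply Proposition \ref{prop:product} to the identity cocycles of $b=Z^n$ and $a=Z^m$. It shows that the two products agree after composition with the epimorphism $Z^n\otimes Z^m\to\MH^n_\Sigma(\cC)\otimes\MH^m_\Sigma(\cC)$, so they are equal. Both units are given by the $0$-cochain whose components are all $1_\one$.
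\end{proof}

\subsection{Generalized metric spaces}
Let $\cV=([0,\infty],\geq,+)$, so that a $\cV$-category is a generalized metric space $X$. Let $\cA$ be the category of $\RR$-graded modules over a commutative ring $\KK$. The functor $\Sigma$ takes $r<\infty$ to the module $\KK[r]$ concentrated in degree $r$, and takes $\infty$ and all non-identity morphisms to zero. The modules $\MH_{n,\ell}(X)$ and $\MH^{n,\ell}(X)$ are the components of degree $\ell$ of $\MH_n^\Sigma(X)$ and of degree $-\ell$ of $\MH^n_\Sigma(X)$.

For $\cU=\cV$ the category $\cB X$ is the set $X\times[0,\infty]$ with the preorder
\[
(x,r)\le(y,s)\iff r\geq d(x,y)+s.
\]
The standard complex of the degree $\ell$ part of $\Sigma\pi$ is spanned by the chains whose first ball has radius $\ell$. Hence Theorem \ref{th:colimit} gives
\[
\MH_{n,\ell}(X)\cong H_n(\cB^{\le\ell}X,\cB^{<\ell}X;\KK),
\]
where the superscripts restrict the radius. This is a variant of the model of \cite{TY}. In the same way, Remark \ref{rem:any} identifies $H_n(\cB^{\le\ell}X;\KK)$ with the blurred magnitude homology of \cite{Ott}.

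For the distance ringoid take $\cU$ to consist, up to isomorphism, of $0$ and the modules $\KK[g]$, $g\in\RR$. The group of morphisms $(x,\KK[g])\to(y,\KK[h])$ is $\KK$ if $g=d(x,y)+h$, and zero otherwise. So a $\sigma X$-module $W$ is a family of graded $\KK$-modules $W(x)_g=W(x,\KK[g])$ with maps $W(y)\to W(x)$ of degree $d(x,y)$. These maps compose when the distances add up, and have zero composite otherwise. In other words, $W$ is a left distance module in the sense of \cite{AI}. The shift by $a=\KK[-\ell]$ is the usual shift $W[\ell]$.

\begin{corollary}
For any generalized metric space $X$ there is an isomorphism of bigraded algebras $\MH^{*,*}(X)\cong\bigoplus_{n,\ell}\Ext^n_{\sigma X}(S,S[\ell])$.
\end{corollary}
\begin{proof}
The functor $\cA_0(\KK[-\ell],-)$ takes the component of degree $-\ell$, so it is exact. Apply \eqref{eq:ext} and Proposition \ref{prop:product}.
\end{proof}

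For finite quasimetric spaces this is \cite[Th.~5.6]{AI}, and for all quasimetric spaces it is announced in \cite[Rem.~5.8]{AI}.

\section{Comparison with modules over the enriched category}

In this section $\cA$ is complete and cocomplete and satisfies (AB4) and (AB4$^*$). So that the derived functors on $\Mod(\cD)$ are defined, $\cA$ has enough projectives in statements on homology and enough injectives in statements on cohomology. As before $\cD=\Sigma\cC$, and all modules are right modules.

\subsection{The comparison morphism}
We use the following facts from \cite[\S3]{AI}, none of which requires flatness. The category $\Mod(\cD)$ is abelian, with exactness checked objectwise. The forgetful functor to families $a=(a_c)$ of objects of $\cA$ is exact and has left and right adjoints
\[
\Fr(a)=\coprod_ca_c\otimes\cD(c,-),\qquad\CoFr(a)=\prod_c[\cD(-,c),a_c].
\]
They preserve projectives and injectives respectively, and every module is a quotient of a free one and a submodule of a cofree one. The functor of trivial module $\Triv:\cA\to\Mod(\cD)$ has a left adjoint $\Coinv$ and a right adjoint $\Inv$; from now on these three symbols refer to $\Mod(\cD)$. We have
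\[
\Coinv(\Fr(a))\cong\coprod_ca_c,\qquad\Inv(\CoFr(a))\cong\prod_ca_c.
\]
The bar construction $\BAR_\bullet(M)$ of the free--forgetful adjunction is a resolution of $M$ by free modules. Its zeroth term is $\Fr((Mc)_c)$, and $\Coinv(\BAR_\bullet(M))\cong\MC_\bullet(\cC,M)$. For a free module the augmented bar construction is contractible \cite{BB}, so
\begin{equation}\label{eq:free}
\MH_n^\Sigma(\cC,\Fr(a))=0\qquad\text{for } n>0.
\end{equation}
The cobar construction has the dual properties.

Put $H_n(M)=(L_n\Coinv)(M)$ and $H^n(M)=(R^n\Inv)(M)$. The hyperhomology spectral sequence \cite[\S5.7]{Wei} of the bar resolution is
\begin{equation}\label{eq:ss}
E^1_{p,q}=H_q(\BAR_p(M))\Longrightarrow H_{p+q}(M),\qquad E^2_{p,0}=\MH^\Sigma_p(\cC,M).
\end{equation}
Its edge morphism and the dual one are the \emph{comparison morphisms}
\[
\theta_n:H_n(M)\to\MH_n^\Sigma(\cC,M),\qquad\theta^n:\MH^n_\Sigma(\cC,M)\to H^n(M).
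\]
For a family $a$ we define $\cD$-modules
\[
T(a)=(L_1\Fr)(a),\qquad T'(a)=(R^1\CoFr)(a).
\]
The value of $T(a)$ at $c'$ is $\coprod_cL_1(-\otimes\cD(c,c'))(a_c)$. So $T=0$ if and only if all functors $-\otimes\cD(c,c')$ are exact, that is, $\cD$ is \emph{$\cA$-flat}. Dually, $T'=0$ if and only if all functors $[\cD(c,c'),-]$ are exact, that is, $\cD$ is \emph{$\cA$-projective}.

The proofs in this subsection and in Theorem \ref{th:criterion} use only the facts just listed. Passing to opposite categories therefore proves the statements on cohomology, and we write out the case of homology only.

\begin{lemma}\label{lem:les}
Let $0\to a'\to p\to a\to0$ be an exact sequence of families with $p$ projective. Then
\[
H_1(\Fr(a))=0,\qquad H_2(\Fr(a))\cong\Coinv(T(a)),
\]
and there is a long exact sequence, for $n\geq1$,
\[
\dots\to H_n(T(a))\to H_n(\Fr(a'))\to H_{n+1}(\Fr(a))\to H_{n-1}(T(a))\to\cdots.
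\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the image of $\Fr(a')\to\Fr(p)$. We have short exact sequences
\[
0\to T(a)\to\Fr(a')\to\Omega\to0,\qquad0\to\Omega\to\Fr(p)\to\Fr(a)\to0.
\]
As $\Fr(p)$ is projective, $H_n(\Omega)\cong H_{n+1}(\Fr(a))$ for $n\geq1$. Substituting this into the long exact sequence of the first short exact sequence gives the required one.

The morphism $\coprod a'_c\to\Coinv(\Omega)$ is an epimorphism, and its composite with $\Coinv(\Omega)\to\coprod p_c$ is a monomorphism by (AB4). Hence the first morphism is an isomorphism and the second is a monomorphism. The kernel of the second is $H_1(\Fr(a))$, which therefore vanishes. This holds for every family, in particular for $a'$. So $H_1(\Omega)$ is isomorphic to the kernel of $\Coinv(T(a))\to\coprod a'_c$, and this morphism is zero because $\coprod a'_c\to\Coinv(\Omega)$ is an isomorphism.
\end{proof}

\begin{theorem}\label{th:range}
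For any augmented $\cV$-category $\cC$ and any $\Sigma\cC$-module $M$ the following holds.
\begin{enumerate}
\item $\theta_0$ and $\theta_1$ are isomorphisms, and $\theta_2$ is an epimorphism.
\item If every $Mc$ is projective in $\cA$, then $\theta_2$ is an isomorphism and $\theta_3$ is an epimorphism. This applies to $M=\Triv(\one)$ when $\one$ is projective.
\item $\theta^0$ and $\theta^1$ are isomorphisms, and $\theta^2$ is a monomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:les} the row $q=1$ of \eqref{eq:ss} is zero. This proves (1), and shows that the kernel of $\theta_2$ and the cokernel of $\theta_3$ are subquotients of $E^1_{0,2}=H_2(\BAR_0(M))$. In case (2) the module $\BAR_0(M)$ is projective, so $E^1_{0,2}=0$. Statement (3) is dual to (1).
\end{proof}

Example \ref{ex:sharp} shows that these ranges cannot be extended.

\subsection{A necessary and sufficient condition}

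\begin{theorem}\label{th:criterion}
The following conditions on an augmented $\cV$-category $\cC$ are equivalent.
\begin{enumerate}
\item $\theta_n$ is an isomorphism for all $n$ and all $\Sigma\cC$-modules.
\item $\MH^\Sigma_n(\cC,M)$ is isomorphic to $(L_n\Coinv)(M)$ for all $n$ and $M$.
\item The functors $\MH_n^\Sigma(\cC,-)$ can be made into an exact $\delta$-functor.
\item $H_n(\Fr(a))=0$ for all $n>0$ and all families $a$.
\item $H_n(T(a))=0$ for all $n\geq0$ and all families $a$.
\end{enumerate}
The dual conditions on cohomology are equivalent as well. In particular, $\theta^n$ is an isomorphism for all $n$ and all modules if and only if $H^n(T'(a))=0$ for all $n\geq0$ and all $a$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2) and (3). By \eqref{eq:free}, (2) implies (4). Assume (3). Every module is a quotient of a free one, so by \eqref{eq:free} the $\delta$-functor is coeffaceable in positive degrees and hence universal. Its zeroth term is $\Coinv$, so (2) holds. If (4) holds, the spectral sequence \eqref{eq:ss} is concentrated in the row $q=0$, which gives (1).

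It remains to compare (4) and (5) by means of Lemma \ref{lem:les}. Assume (4). Then $H_0(T(a))\cong H_2(\Fr(a))=0$, and for $n\geq1$ the object $H_n(T(a))$ lies between $H_{n+2}(\Fr(a))=0$ and $H_n(\Fr(a'))=0$ in an exact sequence. Conversely, (5) gives $H_{n+1}(\Fr(a))\cong H_n(\Fr(a'))$ for $n\geq1$. Since $H_1$ vanishes on all free modules, (4) follows by induction.
\end{proof}

The isomorphisms \eqref{eq:AI} of \cite{AI} are the cases $T=0$ and $T'=0$. Condition (5) is strictly weaker than flatness. For example, the ring $\ZZ\times\ZZ/2$, augmented by the first projection, is not flat over $\ZZ$, but it satisfies (4) because its functor of coinvariants is exact.

Let $I(c,c')$ be the kernel of $\varepsilon:\cD(c,c')\to\one$. We call $\cD$ \emph{nilpotent} if $\varepsilon$ vanishes on $\cD(c,c')$ for $c\ne c'$, and there is $k$ such that all compositions
\[
I(c_0,c_1)\otimes\dots\otimes I(c_{k-1},c_k)\to\cD(c_0,c_k)
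\]
are zero. For instance, $\Sigma X$ is nilpotent for a finite quasimetric space $X$.

\begin{corollary}\label{cor:nilpotent}
Let $\Sigma\cC$ be nilpotent. Then $\theta_2$ is an isomorphism for all modules if and only if $\Sigma\cC$ is $\cA$-flat, and $\theta^2$ is an isomorphism for all modules if and only if $\Sigma\cC$ is $\cA$-projective.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{th:criterion}. If $\theta_2$ is always an isomorphism, then $\Coinv(T(a))=0$ by \eqref{eq:free} and Lemma \ref{lem:les}. So it is enough to show that $\Coinv(M)=0$ implies $M=0$. Since $\cD(c,c)=\one\oplus I(c,c)$ and $\cD(c',c)=I(c',c)$ for $c'\neq c$, we have
\begin{equation}\label{eq:coinv}
\Coinv(M)\cong\coprod_c\mathrm{Coker}\Big(\coprod_{c'}Mc'\otimes I(c',c)\to Mc\Big).
\end{equation}
If this is zero, all the displayed morphisms are epimorphisms. Tensor products preserve epimorphisms, so their $k$-fold iterates are epimorphisms too. These iterates are zero, whence $M=0$. Dually, if $\Inv(M)=0$, then the morphisms $Mc\to\prod_{c'}[I(c,c'),Mc']$ and their iterates are monomorphisms, and again $M=0$.
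\end{proof}

\section{Counterexamples over the category of modules}

In this section $\cV=\cA$ is the category of modules over a commutative ring $\KK$ and $\Sigma$ is the identity functor, which we omit from the notation. Replacing $\cV$ by $\cA/\KK$ and $\Sigma$ by the forgetful functor puts all the examples in the semicartesian setting of \cite{LS}. We write $H_n(\cD)$ and $H^n(\cD)$ for the right-hand sides of \eqref{eq:AI}.

\subsection{Categories with three objects}
Let $R$ be a $\KK$-algebra, $E$ a right $R$-module and $E'$ a left $R$-module. Define a $\KK$-linear category $\cD=\cD(R,E,E')$ with objects $0,1,2$ by
\[
\cD(0,0)=\cD(2,2)=\KK,\quad\cD(1,1)=\KK\times R,\quad\cD(0,1)=E,\quad\cD(1,2)=E'.
\]
All other hom-modules, including $\cD(0,2)$, are zero. The algebra $\KK\times R$ acts on $E$ and $E'$ through its projection to $R$. The augmentation is the identity on $\KK$, the first projection on $\KK\times R$, and zero on $E$ and $E'$.

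Let $B_\bullet(E,R,E')$ be the two-sided bar complex, with terms $E\otimes R^{\otimes n}\otimes E'$ and tensor products taken over $\KK$. Its homology is the relative Tor of \cite{Hoc}.

\begin{proposition}\label{prop:three}
For $\cD=\cD(R,E,E')$ and $n\geq2$ we have
\[
\MH_n(\cD)\cong H_{n-2}(B_\bullet(E,R,E')),\qquad H_n(\cD)\cong\Tor^R_{n-2}(E,E').
\]
\end{proposition}
\begin{proof}
The nonzero kernels of the augmentation are $I(0,1)=E$, $I(1,1)=R$ and $I(1,2)=E'$. The modules $\bigoplus_\bc I(c_0,c_1)\otimes\dots\otimes I(c_{n-1},c_n)$ form a subcomplex of $\MC_\bullet(\cD)$ complementary to the degenerate one, so they compute $\MH_*(\cD)$. The outer faces vanish on this subcomplex, and it splits according to $(c_0,c_n)$. In positive degrees the summands for $(1,1)$, $(0,1)$ and $(1,2)$ have terms
\[
R^{\otimes n},\qquad E\otimes R^{\otimes(n-1)},\qquad R^{\otimes(n-1)}\otimes E'.
\]
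Each is contractible: up to sign, a contraction inserts $1_R$ at an end not occupied by $E$ or $E'$. The summand for $(0,2)$ is $B_\bullet(E,R,E')$ shifted by two, up to the sign of the differential. This proves the first formula.

The trivial module is $S_0\oplus S_1\oplus S_2$, where $S_i$ is $\KK$ placed at the object $i$. We have $S_2=\cD(2,-)$ and $\cD(1,-)=S_1\oplus P$, where $P$ has the values $R$ at $1$ and $E'$ at $2$. So $S_1$, $S_2$ and $P$ are projective, and $\Coinv(P)=0$ by \eqref{eq:coinv}.

For a right $R$-module $Q$ let $Q_{(1)}$ be the $\cD$-module with the value $Q$ at $1$ and zero elsewhere. For a $\KK$-module $Y$ define $Y_{(2)}$ similarly. Then $H_0(Q_{(1)})=0$. Resolving $Y_{(2)}$ by sums of copies of $S_2$, we get $H_0(Y_{(2)})=Y$ and $H_j(Y_{(2)})=0$ for $j>0$. If $Q$ is projective, the exact sequence
\[
0\to(Q\otimes_RE')_{(2)}\to Q\otimes_RP\to Q_{(1)}\to0
\]
has a projective middle term with zero coinvariants. It shows that $H_1(Q_{(1)})\cong Q\otimes_RE'$ naturally in $Q$, and that $H_j(Q_{(1)})=0$ for $j>1$.

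Thus the functors $Q\mapsto H_{j+1}(Q_{(1)})$, $j\geq0$, form a homological $\delta$-functor that vanishes on projectives in positive degrees. Its zeroth term is right exact and agrees with $-\otimes_RE'$ on projectives. Hence $H_{j+1}(Q_{(1)})\cong\Tor_j^R(Q,E')$ for all $Q$. Finally, the exact sequence $0\to E_{(1)}\to\cD(0,-)\to S_0\to0$ gives $H_n(\cD)\cong H_n(S_0)\cong H_{n-1}(E_{(1)})$ for $n\geq2$.
\end{proof}

\begin{corollary}
The isomorphism $\MH_*(\cD)\cong H_*(\cD)$ holds for all augmented $\KK$-linear categories if and only if $\KK$ is von Neumann regular.
\end{corollary}
\begin{proof}
A ring is von Neumann regular exactly when all its modules are flat. In that case Theorem \ref{th:criterion} applies. Conversely, for $\cD=\cD(\KK,E,E')$ we have $\MH_3(\cD)=0$ and $H_3(\cD)\cong\Tor_1^\KK(E,E')$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\KK=\ZZ$. For $\cD(\ZZ,\ZZ/2,\ZZ/2)$ we have $H_3\cong\ZZ/2$ and $\MH_3=0$. So $\theta_3$ need not be a monomorphism for trivial coefficients.

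Next consider the category $\cD$ with two objects, $\cD(0,0)=\cD(1,1)=\ZZ$, $\cD(0,1)=\ZZ/2$ and $\cD(1,0)=0$. It is nilpotent and not flat, so by Corollary \ref{cor:nilpotent} the morphism $\theta_2$ is not an isomorphism for some coefficients. Its normalised magnitude complex vanishes in degree $2$, so $\MH^2(\cD)=0$. On the other hand, $S_0$ has the projective resolution $0\to S_1\xrightarrow{2}S_1\to\cD(0,-)$. Hence $H^2(\cD)=\Ext^2(S_0\oplus S_1,S_0\oplus S_1)$ contains $\Ext^2(S_0,S_1)\cong\ZZ/2$. So $\theta^2$ need not be an epimorphism, even for trivial coefficients.
\end{example}

\subsection{Categories of finite global dimension}
The examples above leave open the possibility that magnitude (co)homology is obtained by deriving some other functor on $\Mod(\cD)$, or by evaluating at some other module. The next theorem excludes this.

\begin{theorem}\label{th:nogo}
Let $\KK=\ZZ$.
\begin{enumerate}
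\item There is an augmented category $\cD_1$ with three objects and finitely generated hom-groups whose left and right modules have global dimension at most $5$, and such that $\MH_n(\cD_1)\cong\ZZ/2$ for all $n\geq2$.
\item There is an augmented category $\cD_2$ with one object and a torsion-free hom-group whose left and right modules have global dimension at most $3$, and such that $\MH^{n}(\cD_2)\cong\ZZ/2$ for all even $n\geq2$.
\end{enumerate}
Consequently, for the disjoint union $\cD$ of $\cD_1$ and $\cD_2$, neither $\MH_*(\cD)$ nor $\MH^*(\cD)$ is the sequence of values at a module of the left or right derived functors of any additive functor, covariant or contravariant, on $\Mod(\cD)$ or $\Mod(\cD^{op})$.
\end{theorem}
\begin{proof}
(1) Let $R=\ZZ[\sqrt2]$, $E=E'=R/(\sqrt2)=\mathbb F_2$ and $\cD_1=\cD(R,E,E')$. The rings $\ZZ$ and $\ZZ\times R$ are hereditary, so Lemma \ref{lem:directed} bounds the global dimension by $5$. Since $E$ is killed by $2$, the complex $B_\bullet(E,R,E')$ is the bar complex over $\mathbb F_2$ of the algebra $R/2R=\mathbb F_2[u]/(u^2)$. Its homology is $\Tor_j^{\mathbb F_2[u]/(u^2)}(\mathbb F_2,\mathbb F_2)\cong\mathbb F_2$ for every $j\geq0$. Now apply Proposition \ref{prop:three}.

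(2) Let $\cD_2$ have the endomorphism ring
\[
\Lambda=\ZZ[x]+J\subseteq\ZZ[\tfrac13][x],\qquad J=(x^2-1)\,\ZZ[\tfrac13][x],
\]
augmented by $x\mapsto1$. By Lemma \ref{lem:ring} this commutative ring has global dimension at most $3$. Division by the monic polynomial $x^2-1$ gives $\Lambda=\ZZ\oplus\ZZ x\oplus J$. So $\Lambda/J$ is the group ring of the group $C_2$ of order two, with its usual augmentation.

The kernel of $\Lambda^{\otimes n}\to(\Lambda/J)^{\otimes n}$ is the sum of the images of the groups $\Lambda\otimes\dots\otimes J\otimes\dots\otimes\Lambda$. It is $3$-divisible because $J$ is, and so every homomorphism $\Lambda^{\otimes n}\to\ZZ$ vanishes on it. Therefore $\MC^\bullet(\cD_2)$ is isomorphic to the standard cochain complex of $C_2$, and $\MH^n(\cD_2)\cong H^n(C_2;\ZZ)$. This group is $\ZZ/2$ for even $n\geq2$.

For the disjoint union, the category of modules is the product of those of $\cD_1$ and $\cD_2$, and the magnitude (co)homology is the direct sum. Every module has a projective and an injective resolution of length at most $5$. Hence all derived functors vanish in degrees above $5$, whereas $\MH_*(\cD)$ and $\MH^*(\cD)$ do not.
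\end{proof}

\begin{remark}
For $\cD_1$ we have $H_4(\cD_1)\cong\Tor_2^{\ZZ[\sqrt2]}(\mathbb F_2,\mathbb F_2)=0$, so $\theta_4$ need not be an epimorphism. The category $\cD_2$ is flat, so flatness cannot replace projectivity in the second formula of \eqref{eq:AI}. Theorem \ref{th:criterion} concerns all coefficients at once, and we do not give a criterion for the trivial module alone. By Proposition \ref{prop:three}, such a criterion would have to decide when relative and absolute Tor agree for an arbitrary pair of modules over an arbitrary algebra.
\end{remark}

\section{Appendix. Two bounds on global dimension}

\begin{lemma}\label{lem:directed}
Let $\cD$ be a preadditive category with objects $0,1,2$ such that $\cD(i,j)=0$ for $i>j$ and all rings $\cD(i,i)$ are left and right hereditary. Then left and right $\cD$-modules have global dimension at most $5$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat right modules. Let $M$ vanish at all objects $j<i$. Choose an epimorphism $Q\to Mi$ from a projective $\cD(i,i)$-module, and take the identity if $Mi$ is projective. The $\cD$-module $Q\otimes_{\cD(i,i)}\cD(i,-)$ is projective and maps to $M$. Adding copies of $\cD(j,-)$ for $j>i$, we obtain an epimorphism onto $M$ from a projective module that vanishes at $j<i$ and has the value $Q$ at $i$.

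The kernel vanishes at $j<i$. Its value at $i$ is projective, and is zero if $Mi$ was projective. So after two such steps we reach a syzygy that vanishes at all $j\le i$. Starting from any module, the sixth syzygy is zero.
\end{proof}

\begin{lemma}\label{lem:ring}
The ring $\Lambda=\ZZ[x]+(x^2-1)\ZZ[\frac13][x]$ has global dimension at most $3$.
\end{lemma}
\begin{proof}
This ring is the increasing union of its subrings
\[
\Lambda_k=\ZZ\big[x,(x^2-1)/3^k\big]\cong\ZZ[x,z]/(f_k),\qquad f_k=3^kz-x^2+1,\quad k\geq1.
\]
Indeed, $f_k$ is irreducible, so the quotient is a domain and embeds in its localisation at $3$, which is $\ZZ[\frac13][x]$. The polynomial $f_k$ and its partial derivatives $3^k$ and $-2x$ generate the unit ideal: modulo them $x^2=1$, hence $2=0$ and $3^k=0$. So $\Lambda_k$ is smooth of relative dimension one over $\ZZ$. It is therefore a regular noetherian ring of Krull dimension $2$, and has global dimension $2$. By Berstein's theorem \cite{Ber}, a countable directed colimit of rings of global dimension at most $d$ has global dimension at most $d+1$.
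\end{proof}

\end{document}
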